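\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P^2}
\newcommand{\uL}{\underline L}
\newcommand{\Ex}{\mathsf E}
\newcommand{\Aux}{\operatorname{Aux}}
\newcommand{\coker}{\operatorname{coker}}
\title{The stable one-dimensional singularities of $G_2$-instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which cones occur stably along a singular circle of a $G_2$-instanton. For a generic coclosed $G_2$-structure on a closed $7$-manifold, and any compact structure group, every such cone is associated with the Fubini--Study connection on $T^{1,0}\PP$. Conversely, each of these cones occurs for every coclosed $G_2$-structure near the round one on $S^7$. We also prove that Y.~Wang's extended linearized operator is Fredholm of index zero in the Fubini--Study case, and that no Lipschitz vector fields overcome his essential obstruction.
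\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented $7$-manifold with a $G_2$-structure $\phi$, let $\psi=\star\phi$, and let $G$ be a compact Lie group. A $G$-connection $A$ is a $G_2$-instanton if
\begin{equation}\label{inst}
F_A\wedge\psi=0.
\end{equation}
The programme of Donaldson--Thomas \cite{DT} and Donaldson--Segal \cite{DS} requires an understanding of singular solutions. Following Tian \cite{T}, their essential singularities are expected to have dimension at most one. The basic transverse model along a circle is a \emph{cone}: a non-flat connection over $S^5$ whose pullback to $\C^3\setminus0$ is Hermitian Yang--Mills.

The \emph{Fubini--Study cone} is the connection with group $PU(2)=SO(3)$ induced by $T^{1,0}\PP$. Over $S^5$ it lifts uniquely to $SU(2)$. A cone is \emph{of Fubini--Study type} if it is associated with this lift by a non-trivial homomorphism $SU(2)\to G$.

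Wang \cite{W1} studied the extended linearization $L(X,\xi)$ of \eqref{inst}, in which a vector field $X$ moves the singular set $\gamma$. To a $PU(n)$-cone pulled back from $\PP$ he attached an \emph{essential obstruction}, and he showed that it vanishes only for the Fubini--Study cone. When it is non-zero he proved that $L$ is not onto in certain H\"older spaces and, assuming that a particular sequence lies in the range, that the range is not closed. In his setting the data are exactly standard near $\gamma$, and the coefficients of $X$ depend on two variables. The converse and general vector fields were not treated.

Our first theorem settles both points. It concerns conically singular instantons (Definition \ref{def}), whose cones may vary along $\gamma$. Here $r$ is the distance to $\gamma$.

\medskip\noindent\textbf{Theorem A.} \emph{Let $A$ be a conically singular instanton for any $G_2$-structure on $M$.}
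\begin{enumerate}
\item \emph{Suppose that one of its cones has non-zero essential obstruction, and let $\delta>0$. There is an infinite-dimensional space of smooth sections, compactly supported in $M\setminus\gamma$, no non-zero element of which equals $L(X,\xi)$ with $X$ Lipschitz and $|\xi|+r|\nabla\xi|=O(r^{-2+\delta})$.}
\item \emph{Suppose that $G=SO(3)$ and all cones are Fubini--Study. Then, with the gauge and the vector fields of Section \ref{sFS},}
\[L:H^{7/4}(\gamma,N\gamma)\oplus W^{10}_{-1/4}\longrightarrow W^{9}_{-5/4}\]
\emph{is Fredholm of index zero.}
\end{enumerate}

For the cones of \cite{W1} these two cases are exhaustive. The remaining theorems concern the nonlinear equation. Let $\mathcal P$ be the space of coclosed $G_2$-structures on $M$, viewed as an open set of closed $4$-forms in the $C^\infty$ topology.

\medskip\noindent\textbf{Theorem B.} \emph{For $\psi$ in a residual subset of $\mathcal P$, every cone of every conically singular $\psi$-instanton is of Fubini--Study type. For each $m$, the same holds for all members of a generic smooth family in $\mathcal P$ parametrized by the closed $m$-ball.}

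\medskip\noindent\textbf{Theorem C.} \emph{In the case of Theorem A.2, let $\psi\in\mathcal P$. There are a neighbourhood $\mathcal U\subset\mathcal P$ of $\psi$, a ball $\mathcal V\subset\ker L$, and a continuous map $\kappa:\mathcal U\times\mathcal V\to\coker L$, smooth in the second variable, such that the zeros of $\kappa(\psi',\cdot)$ parametrize the $\psi'$-instantons near $A$ modulo gauge. Each of them is conically singular along smooth circles, with Fubini--Study cones. In particular, if $\ker L=0$, then $A$ persists under every small coclosed perturbation.}

\medskip\noindent\textbf{Theorem D.} \emph{Let $B$ be a cone of Fubini--Study type. Every coclosed $G_2$-structure on $S^7$ close enough to the round one admits an instanton that is conically singular along one circle, with cone $B$.}

\medskip
Theorems B and D give the classification.

\medskip\noindent\textbf{Corollary E.} \emph{A cone occurs for a non-meagre set of coclosed $G_2$-structures on some closed $7$-manifold if and only if it is of Fubini--Study type.}

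\medskip
The linear and nonlinear answers differ. For $n\ge3$ the cone $\mathrm{Sym}^{n-1}T^{1,0}\PP$ has non-zero essential obstruction, yet it occurs stably. We do not treat cones with singular link, Theorem B says nothing about a given torsion-free structure, and we do not prove that $\ker L$ vanishes generically.

Besides \cite{W1}, the closest work is Wang's computation of the link spectrum \cite{W2}, which we use, and the paper of Gutwein--Wang \cite{GW} on isolated singularities in dimension six. They construct Kuranishi charts and show for $PU(n)$ that the virtual dimension is non-positive, and zero exactly for Fubini--Study cones. A joint project of S\'a Earp, Walpuski and Wang on singular $G_2$-instantons is mentioned in \cite{W3}. Cancelling an infinite-dimensional cokernel by moving the singular set goes back to Takahashi \cite{Ta}, Donaldson \cite{D} and Parker \cite{P}. Our frequency-dependent extension of normal fields follows an idea of Parker, and the model analysis follows Mazzeo's edge theory \cite{M}. See Waldron \cite{Wa} for smooth instantons on $S^7$.

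The proofs rest on three observations.
\begin{enumerate}
\item A normal field to $\gamma$ is recovered from the equation without loss of derivatives, because the leading coefficient is fixed by the cone. So the ordinary implicit function theorem applies.
\item If no variation of $\psi$ detects the essential obstruction, then a Beilinson monad splits. This forces the holonomy algebra of the cone to be $\mathfrak{su}(2)$.
\item On the round sphere the obstruction bundle is a summand of the tangent bundle of a flag manifold.
\end{enumerate}

Sections \ref{sPre} and \ref{sExt} fix the setting. Section \ref{sAt} contains the algebra and Section \ref{sDir} the model estimates. The theorems are proved in Sections \ref{sNeg}--\ref{sS7}. Two gauge-fixing arguments are deferred to the Appendix.

\section{Preliminary}\label{sPre}

\subsection{The configurations}

On $\R_s\times\C^3_z$ put $r=|z|$ and
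\[\phi_0=ds\wedge\omega+\operatorname{Re}\Omega,\qquad \psi_0=\tfrac12\omega^2+\operatorname{Im}\Omega\wedge ds.\]
Let $\upsilon$ be the Reeb field and $\mathcal D$ the orthogonal complement of $\partial_s,\partial_r,\upsilon$. A form is \emph{semi-basic} if these three fields annihilate it. The curvature of a cone is semi-basic and anti-self-dual on $\mathcal D$.

Let $\gamma\subset M$ be a non-empty finite union of disjoint smooth circles. A \emph{chart} along a component is a tubular neighbourhood $(\R/\ell\mathbb Z)\times\{r<R_0\}$ in which $\phi=\phi_0$ at the points of the core. Charts exist because $G_2/SU(3)=S^6$ and $SU(3)$ is connected. Polar coordinates define the real blow-up $\hat M$, with boundary $\gamma\times S^5$.

\begin{Def}\label{def}
A smooth instanton $A$ over $M\setminus\gamma$ is \emph{conically singular} if its bundle extends to $\hat M$ and, in a chart along each component, $A=A^0+a$, where
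\begin{itemize}
\item $A^0$ is pulled back from $S^1\times S^5$ and restricts to a cone $B_s$ on each $\{s\}\times S^5$;
\item $|\nabla^ja|=O(r^{-1+\epsilon-j})$ for some $\epsilon\in(0,1)$ and all $j\ge0$.
\end{itemize}
\end{Def}

We write as if $\gamma$ were connected. Local constructions are carried out at every component. We extend $r$ to a positive function on $M\setminus\gamma$, fix a cutoff $\chi(r)$ supported in the chart and equal to $1$ near $\gamma$, and put $\chi_\delta=\chi(r/\delta)$.

\subsection{Weighted spaces}

The spaces $L^2_\lambda$ and $W^j_\lambda$ have norms
\[\|\xi\|_\lambda=\|r^{-\lambda-3}\xi\|_{L^2},\qquad \|\xi\|_{W^j_\lambda}=\sum_{i\le j}\|\nabla^i\xi\|_{\lambda-i}.\]
Thus $r^\nu\in L^2_\lambda$ near $\gamma$ exactly when $\nu>\lambda$. The dual of $L^2_{\lambda-1}$ is $L^2_{-5-\lambda}$, and on $M$ the inclusion $W^1_\lambda\subset L^2_{\lambda-1}$ is compact. Rescaling balls of radius $r/2$ gives the usual elliptic estimates, and also
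\begin{equation}\label{sob}
|\nabla^i\xi|\le Cr^{\lambda-1/2-i}\|\xi\|_{W^j_\lambda}\qquad(i\le j-4).
\end{equation}
On a tube $r<R$, Hardy's inequality reads
\begin{equation}\label{hardy}
\|h\|_\mu\le C\|\partial_rh\|_{\mu-1}+C\|h|_{r=R}\|_{L^2}\qquad(\mu<0).
\end{equation}
For $\mu>0$ it holds without the boundary term, provided $h$ vanishes on the core.

\begin{lem}\label{lap}
For $-4<\mu<0$, the operator $\Delta_A=d_A^*d_A:W^{j+2}_\mu\to W^j_{\mu-2}$ on adjoint-valued functions is Fredholm, and its kernel and cokernel consist of the parallel sections. In the case of Theorem A.2 it is invertible for $|\mu+2|<2\sqrt2$.
\end{lem}

\begin{proof}
On the flat model, $\|\nabla w\|_{L^2}\ge\Lambda\|w/r\|_{L^2}$ with $\Lambda=2$. For the Fubini--Study cone we may take $\Lambda=2\sqrt2$, since the rough Laplacian of its adjoint bundle over $S^5$ has lowest eigenvalue $4$ \cite[\S1.4]{W2}. Let $\theta>0$ satisfy $|\nabla\log\theta|\le\beta/r$ with $\beta<\Lambda$. For $w=\theta u$,
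\[\int\langle\nabla u,\nabla(\theta^2u)\rangle=\int|\nabla w|^2-|w|^2|\nabla\log\theta|^2\]
is coercive. By Lax--Milgram, $\Delta u=h$ has a unique solution with
\begin{equation}\label{theta}
\|\theta u/r\|_{L^2}+\|\theta\nabla u\|_{L^2}\le C\|\theta rh\|_{L^2}.
\end{equation}
Solutions for two such weights agree, because their minimum is again such a weight.

On $M$ the first inequality holds with any smaller $\Lambda$, up to a multiple of $\|w\|_{L^2}$. Taking $\theta=r^{-\mu-2}$ shows that $\Delta_A+C$ is invertible for large $C$, so $\Delta_A$ is Fredholm. If $\Delta_Au=0$, then iterating $u=C(\Delta_A+C)^{-1}u$ gives $u\in W^2_{-2}$, and integration by parts shows that $u$ is parallel. The cokernel is the kernel at weight $-4-\mu$. The Fubini--Study cone has no parallel adjoint sections.
\end{proof}

\subsection{The vector fields}

Fix an even $\rho\in C_c^\infty(-1,1)$ of integral $1$. For a function $w$ on $\gamma$ put
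\[\Ex w(s,r)=\int\rho(t)\,w(s-rt)\,dt.\]
This multiplies the $k$-th Fourier coefficient by $\hat\rho(kr)$, and $\hat\rho'(0)=0$. By Plancherel's theorem the following maps are bounded for all $j$:
\begin{equation}\label{ext}
\partial_r\Ex:H^t\to W^j_{t-1}\quad(0<t<2),\qquad \partial_s\Ex:H^t\to W^j_{t-1}\quad(0<t<1).
\end{equation}
For a normal field $v:\gamma\to\C^3$ let $X_v=\chi\Ex v$.

\section{The extended linearized operator}\label{sExt}

\subsection{The auxiliary operator}

Let $\xi=(\sigma,a)$ consist of an adjoint-valued function and $1$-form. As in \cite{W1}, put
\begin{gather*}
\uL\xi=\big(d_A^*a,\ d_A\sigma+\star(d_Aa\wedge\psi)\big),\qquad \Aux X=\big(0,\star(F_A\wedge\mathcal L_X\psi)\big),\\
L(X,\xi)=\uL\xi+\Aux X.
\end{gather*}
Differentiating \eqref{inst} gives
\begin{equation}\label{inv}
F_A\wedge\mathcal L_X\psi=-d_A(\iota_XF_A)\wedge\psi,\qquad d_Ad_Au\wedge\psi=0.
\end{equation}

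\subsection{The model problem}

A subscript $0$ refers to the pair $(\phi_0,B)$, where $B$ is a cone. Then $\uL_0$ is a twisted Dirac operator. Let $c_s,c_r$ denote Clifford multiplication by $\partial_s,\partial_r$, and put $T=c_rc_s$. We have
\[\uL_0=c_s\partial_s+D=c_r(\partial_r-Q/r-T\partial_s).\]
Here $Q$ is self-adjoint and elliptic on $S^5$, commutes with $c_s$, and satisfies $Qc_r=-c_r(Q+5)$. Its eigenvalues $\nu$ are the \emph{roots}, and $V_\nu$ denotes the eigenspace. The operator $P$ of \cite{W1,W2} is $Q+1$. It follows that
\begin{equation}\label{square}
\uL_0^2=-\partial_s^2+D^2,\qquad D^2=-\partial_r^2-\frac5r\partial_r+\frac{Q(Q+4)}{r^2}.
\end{equation}
By the Weitzenb\"ock formula, $D^2$ acts as $\nabla^*\nabla$ on $\sigma$ and $a(\partial_s)$. On the other components it is the Jacobi operator $\nabla^*\nabla a_j+2\sum_i[F_{ij},a_i]$.

\begin{fact}[{\cite[\S1.4]{W2}}]\label{spec}
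For the Fubini--Study cone, the only roots in $(-2-2\sqrt2,\,2\sqrt2-3)$ are $-3$ and $-2$. Both have real multiplicity $6$.
\end{fact}

\section{Atiyah classes}\label{sAt}

\subsection{The roots of a general cone}

For stable bundles on $\PP$, part (b) below is due to Wang \cite{W2}.

\begin{lem}\label{roots}
Let $B$ be a cone with holonomy group $H$.
\begin{enumerate}
\item[(a)] The Lie algebra $\mathfrak h$ is semisimple. The holonomy $h$ around the Hopf fibres is central in $H$, and so has finite order.
\item[(b)] If $\nu\in(-4,-1)$ is a root, then $V_\nu$ consists of semi-basic $1$-forms and $e^{2\pi i\nu}$ is an eigenvalue of $\operatorname{Ad}h$. Suppose that the complexification of a parallel subbundle of the adjoint bundle is pulled back from $\mathcal E\to\PP$. For $l=-1,-2$, the map $e\mapsto e^{0,1}$ identifies the corresponding part of $V_{l-1}$ with the harmonic forms representing $H^1(\PP,\mathcal E(l))$.
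\end{enumerate}
\end{lem}

\begin{proof}
(a) A central element of $\mathfrak h$ defines a parallel section $u$. The form $\langle F,u\rangle$ descends to a closed anti-self-dual form on $\PP$, so it vanishes. By the Ambrose--Singer theorem $u=0$. Thus the connected group $H$ is compact with finite centre. Since $\iota_\upsilon F=0$, the Hopf holonomy is a parallel gauge transformation, hence central.

(b) Let $(\sigma,a)=r^\nu e$ with $e\in V_\nu$. A harmonic section that is homogeneous of degree $\mu\in(-4,0)$ vanishes, since $\mu(\mu+4)<0$. This applies to $\sigma$ and $a(\partial_s)$. It also applies to $a(r\partial_r)$, which has degree $\nu+1$ and is harmonic because $d^*a=0$ and $\iota_{\partial_r}F=0$. The same argument for $c_se$ gives $a(\upsilon)=0$.

For such $a$, the equation $Da=0$ means $\bar\partial a^{0,1}=0=\bar\partial^*a^{0,1}$. By Cartan's formula the Lie derivative of $a^{0,1}$ along $\sum\bar z_j\partial_{\bar z_j}$ vanishes. Hence $\mathcal L_\upsilon a^{0,1}=i(\nu+1)a^{0,1}$. Integration around a fibre gives the eigenvalue. In the pulled back case this identity says that $a^{0,1}$ comes from an $\mathcal E(\nu+1)$-valued form on $\PP$, and the two equations say that this form is harmonic.
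\end{proof}

Along $\gamma$ the eigenvalues of $\operatorname{Ad}h$ are continuously varying roots of unity, so they are constant. Therefore all but finitely many $\lambda\in(-2,-1)$ are roots of no $B_s$. We call these $\lambda$ \emph{regular}.

\subsection{Splitting the monad}

By translation invariance, $\alpha(Y)=r^2\iota_YF_B$ lies in $V_{-2}$ for every $Y\in\C^3$. These are Wang's \emph{Atiyah classes}, and the \emph{essential obstruction} is $V_{-2}/\alpha(\C^3)$. The map $\alpha$ is injective: a non-zero anti-self-dual form is non-degenerate, and a non-zero $Y$ has non-zero $\mathcal D$-component on a dense set.

At a point $x$ let $\mathcal A_x=\{\iota_YF_B(x):Y\in\C^3\}$. The maps $c_s$ and $c_r$ act on $\mathcal D$ as self-dual complex structures, so they preserve $\mathcal A_x$. Moreover $c_s$ preserves $\alpha(\C^3)$.

\begin{prop}\label{monad}
If $B$ is not of Fubini--Study type, there is $e\in V_{-2}$ that is $L^2$-orthogonal to $\alpha(\C^3)$ but is not pointwise orthogonal to $\mathcal A$.
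\end{prop}

\begin{proof}
Assume that no such $e$ exists. Let $\mathfrak k$ be a simple ideal of $\mathfrak h$. By Lemma \ref{roots}(a), its complexification defines a Hermitian Yang--Mills bundle $\mathcal E$ on $\PP$. This bundle is isomorphic to its dual, has rank at least $3$, and is stable because its holonomy is irreducible. Hence $H^0(\mathcal E(l))=H^2(\mathcal E(l))=0$ for $-3\le l\le0$. Write $H_l=H^1(\mathcal E(l))$. By Riemann--Roch,
\[\dim H_{-1}=c_2(\mathcal E),\qquad\dim H_0=c_2(\mathcal E)-\operatorname{rank}\mathcal E.\]

Let $H'_{-1}\subset H_{-1}$ consist of the $\mathfrak k$-components of the Atiyah classes. It is non-zero by Ambrose--Singer, and its complex dimension is at most $3$. Let $H''_{-1}$ be its orthogonal complement. Applying $c_r:V_{-2}\to V_{-3}$ gives a splitting $H_{-2}=H'_{-2}\oplus H''_{-2}$.

By our assumption, every harmonic form in a singly primed space is \emph{pointwise} orthogonal to every one in a doubly primed space. Multiplication by $z_j$ on cohomology is pointwise multiplication followed by harmonic projection. It therefore maps $H'_{-2}$ to $H'_{-1}$ and $H''_{-2}$ to $H''_{-1}$. The Koszul complex and the vanishing above give an exact sequence
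\[\Lambda^2\C^3\otimes H_{-2}\to\C^3\otimes H_{-1}\to H_0\to0,\]
so $H_0$ splits compatibly.

By Beilinson's theorem \cite[Ch.~II, \S3.1]{OSS}, $\mathcal E$ is the cohomology of the monad
\[H_{-2}\otimes\Omega^2(2)\to H_{-1}\otimes\Omega^1(1)\to H_0\otimes\mathcal O,\]
whose maps are $\sum_jz_j\otimes\iota_{\partial/\partial z_j}$. (This way of recovering a bundle from $H_{-2}$ and $H_{-1}$ is due to Barth and Hulek \cite{B,H}.) The monad splits, so $\mathcal E=\mathcal E'\oplus\mathcal E''$ with $H^1(\mathcal E'(-1))\cong H'_{-1}$ and $H^1(\mathcal E''(-1))\cong H''_{-1}$. Stability forces $H''_{-1}=0$. Thus
\[3\le\operatorname{rank}\mathcal E\le c_2(\mathcal E)\le3.\]

So $\mathfrak k=\mathfrak{su}(2)$, and $\mathcal E=\operatorname{End}_0E$ for a Hermitian Yang--Mills bundle $E$ of rank two with $4c_2-c_1^2=3$. Such a bundle is a twist of $T^{1,0}\PP$ with the Fubini--Study connection \cite[Lemma 4.5]{W1}. Two distinct simple ideals would give isomorphic connections, whose joint holonomy would be diagonal rather than a product. Hence $\mathfrak h=\mathfrak k$, and $B$ is of Fubini--Study type.
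\end{proof}

\section{The Dirac system}\label{sDir}

Let $e\in V_\nu$ with $\nu>-5/2$, and put $n=\nu+2$. For $\xi=xe+yTe$, the equation $\uL_0\xi=0$ reads
\[x_r-\frac\nu rx+y_s=0,\qquad y_r+\frac{5+\nu}ry-x_s=0.\]
At frequency $k\ne0$ it has a \emph{regular} and a \emph{singular} solution, given by modified Bessel functions:
\begin{equation}\label{bessel}
\begin{aligned}
&e^{iks}r^{-2}\big(I_n(|k|r)\,e+i\operatorname{sgn}(k)I_{n+1}(|k|r)\,Te\big),\\
b_{k,e}={}&e^{iks}r^{-2}\big(K_n(|k|r)\,e-i\operatorname{sgn}(k)K_{n+1}(|k|r)\,Te\big).
\end{aligned}
\end{equation}
Their orders at $r=0$ are $r^\nu$ and $r^{-5-\nu}$. At frequency zero they are replaced by $r^\nu e$ and $r^{-5-\nu}Te$. For the Fubini--Study cone these give all separated solutions.

\begin{lem}\label{model}
If $\lambda>-2$ is not a root, then on $\R\times\C^3$
\[\|\xi\|_{W^1_\lambda}\le C\|\uL_0\xi\|_{\lambda-1}\qquad(\xi\in W^1_\lambda).\]
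For the Fubini--Study cone, if $-2<\lambda<\lambda'<2\sqrt2-3$, $\xi\in W^1_\lambda$ and $\uL_0\xi\in L^2_{\lambda'-1}$, then $\xi\in W^1_{\lambda'}$.
\end{lem}

\begin{proof}
Fourier transform in $s$ and dilation reduce the estimate to one for $N=D\pm ic_s$ on $\C^3\setminus0$, with domain norm $\|\xi\|_\lambda+\|\xi\|_{\lambda-1}+\|\nabla\xi\|_{\lambda-1}$.

For sections supported near $0$, the Mellin transform gives the estimate for $D$, because $\lambda$ is not a root, and the term $ic_s$ is a small perturbation. For sections supported near infinity it follows from $N^2=\nabla^*\nabla+1+O(r^{-2})$, since commuting with the weight costs $O(1/r)$. So $N$ has closed range and finite-dimensional kernel. By \eqref{square}, each $V_\nu$-component of a solution of polynomial growth is a multiple of $r^{-2}K_{|\nu+2|}(r)$. This is not in $L^2_\lambda$ near $0$. Hence $N$ is injective, and the estimate follows.

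In the Fubini--Study case, the cokernel at both weights is spanned by the singular solutions with $\nu=-2$. So the Fourier transform of $\uL_0\xi$ has, at almost every frequency, a preimage at weight $\lambda'$ with a uniform bound. By the uniqueness just shown, this preimage is the Fourier transform of $\xi$.
\end{proof}

\begin{lem}\label{pair}
Let $\lambda>-2$, and let $(X,\xi)$ have bounded support in $\R\times\C^3$ or $S^1\times\C^3$. Suppose that $\xi\in W^1_\lambda$, that $X$ is locally $H^1$ off the core, and that $\Aux_0X\in L^2_{\lambda-1}$. Suppose that the $\C^3$-component of $X$ tends to $v(s)$ in $L^2(ds\,d\mathrm{vol}_{S^5})$ as $r\to0$. Then for $e\in V_{-2}$ and $k\neq0$, with complex bilinear pairings,
\begin{equation}\label{green}
\int\langle L_0(X,\xi),b_{k,e}\rangle=-\frac ik\int e^{iks}\langle\alpha(v(s)),c_se\rangle_{L^2(S^5)}\,ds.
\end{equation}
Consequently $\|v\|_{H^{\lambda+2}}\le C\|L_0(X,\xi)\|_{\lambda-1}+C\|v\|_{L^2}$.
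\end{lem}

\begin{proof}
On each slice $b_{k,e}$ lies in $L^2_{-5-\lambda}$, with norm $C|k|^{-3-\lambda}|e|$. It annihilates $\uL_0\xi$, by density of sections supported off the core. It has no scalar component, so by \eqref{inv} we may replace $\Aux_0X$ by $-\uL_0(0,\iota_XF_B)$. Green's formula leaves the limit of $\int_{r=\delta}\langle c_r\iota_XF_B,b_{k,e}\rangle$ as $\delta\to0$. Since $b_{k,e}\sim-\frac ike^{iks}r^{-3}c_rc_se$, this gives \eqref{green}. For the estimate, let $c_se$ run through a basis of $\alpha(\C^3)$ and apply Cauchy--Schwarz and Plancherel.
\end{proof}

\section{Proof of Theorem A.1 and Theorem B}\label{sNeg}

Let $\lambda\in(-2,-1)$ be regular. By \eqref{ext}, $L_\lambda(v,\xi)=L(X_v,\xi)$ defines a bounded operator
\[L_\lambda:H^{\lambda+2}(\gamma,\C^3)\oplus W^1_\lambda\to L^2_{\lambda-1}.\]
Near a point $x_0=(s_0,0)$ of $\gamma$ we compare it with the model for $B=B_{s_0}$:
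\begin{equation}\label{freeze}
|(L-L_0)(X,\xi)|\le\varepsilon(x)\big(|\nabla\xi|+r^{-1}|\xi|+r^{-2}|\nabla X|\big)+Cr^{-2}|X|,
\end{equation}
where $\varepsilon(x)\to0$ as $x\to x_0$.

\subsection{The range}

\begin{prop}\label{semi}
The operator $L_\lambda$ has finite-dimensional kernel and closed range.
\end{prop}

\begin{proof}
Let $\zeta$ be a cutoff supported near $x_0$. For each $r$, the gradient of $\zeta X_v-X_{\zeta v}$ is given by a kernel of size $O(1/r)$ supported in $|s-s'|\le r$. Since $\lambda+1<0$, this and \eqref{ext} give
\[\|\nabla(\zeta X_v)\|_{\lambda+1}\le C\|\zeta v\|_{H^{\lambda+2}}+C_\zeta\|v\|_{L^2}.\]
Lemma \ref{pair}, followed by Lemma \ref{model}, yields
\[\|\zeta v\|_{H^{\lambda+2}}+\|\zeta\xi\|_{W^1_\lambda}\le C\|L_0(\zeta X_v,\zeta\xi)\|_{\lambda-1}+C_\zeta\|v\|_{L^2},\]
with $C$ independent of $\zeta$. If the support is small, \eqref{freeze} allows us to replace $L_0$ by $L$. The commutator of $L$ with $\zeta$ is bounded by $C|d\zeta|(|\xi|+r^{-2}|X_v|)$. A finite partition of unity and interior estimates now give
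\[\|v\|_{H^{\lambda+2}}+\|\xi\|_{W^1_\lambda}\le C\big(\|L_\lambda(v,\xi)\|_{\lambda-1}+\|v\|_{L^2}+\|\xi\|_{\lambda-1}\big).\]
The last two terms are compact.
\end{proof}

\begin{prop}\label{infinite}
If some $B_{s_0}$ has non-zero essential obstruction, then the smooth sections compactly supported in $M\setminus\gamma$ have infinite-dimensional image in $\coker L_\lambda$. If $B_{s_0}$ is not of Fubini--Study type, the same is true of the sections $(0,\star(F_A\wedge d\eta))$ with $\eta\in\Omega^3_c(M\setminus\gamma)$.
\end{prop}

\begin{proof}
Take a non-zero $e\in V_{-2}$ orthogonal to the Atiyah classes. In the second case take it from Proposition \ref{monad}. For a non-zero real $\beta\in C_c^\infty(0,\infty)$ put
\[b=\operatorname{Re}\int\beta(k)b_{k,e}\,dk=x(s,r)\,e+y(s,r)\,Te.\]
Then $b$ is non-zero, decays rapidly in $s$, and lies in $L^2_{-5-\lambda}(\R\times\C^3)$. By \eqref{green}, $b$ and its dilates annihilate all $L_0(X,\xi)$.

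Choose a smooth $f$, compactly supported off the core, with $\int\langle f,b\rangle\ne0$. In the second case we can take $f=(0,\star_0(F_B\wedge d\eta))$. Otherwise the $3$-form $\langle b\wedge F_B\rangle$ would be closed. Having no $ds$-component, it would be independent of $s$, hence zero. By anti-self-duality this would mean $b\perp\mathcal A$ pointwise. But the $\mathcal A$-component of $b$ has squared length $(x^2+y^2)|e^{\mathcal A}|^2$, which is not identically zero.

Dilate about $x_0$ by putting $f_\delta=\delta^{\lambda-3/2}f(\cdot/\delta)$ and $b_\delta=\delta^{-\lambda-11/2}b(\cdot/\delta)$. Their norms and their pairing do not depend on $\delta$, and both concentrate at $x_0$ as $\delta\to0$. In the second case replace $f_\delta$ by $(0,\star(F_A\wedge d\eta_\delta))$, where $\eta_\delta$ is the corresponding dilate of $\eta$. This changes it by $o(1)$ in norm.

Fix a cutoff $\zeta$ equal to $1$ near $x_0$. The functionals $\int\langle L_\lambda(\cdot),\zeta b_\delta\rangle$ tend to zero in norm. Indeed, the model term vanishes, the commutator is supported away from $x_0$, and $\|\varepsilon\zeta b_\delta\|_{-5-\lambda}\to0$. The last term of \eqref{freeze} is compact in $v$, while $|b_\delta|$ tends weakly to zero.

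Suppose the $f_\delta$ spanned a finite-dimensional subspace of the cokernel. As they tend weakly to zero, their classes would tend to zero in norm. Since the range is closed, $f_\delta=L_\lambda u_\delta+o(1)$ with $u_\delta$ bounded. Then $\int\langle f_\delta,\zeta b_\delta\rangle\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A.1]
Take a regular $\lambda<-2+\min(\epsilon,\delta)$, so that $\xi\in W^1_\lambda$. Let $v$ be the normal part of $X|_\gamma$. The field $X'=X-X_v$ is Lipschitz and tangent to $\gamma$. Since $\iota_{\partial_s}F_A=O(r^{-2+\epsilon})$, we have $\iota_{X'}F_A\in W^1_\lambda$. By Lemma \ref{lap}, solve $\Delta_Au=d_A^*\iota_{X'}F_A$ with $u\in W^2_{\lambda+1}$. Then \eqref{inv} gives
\[L(X,\sigma,a)=L_\lambda(v,\sigma,a-\iota_{X'}F_A+d_Au).\]
Now apply Proposition \ref{infinite}.
\end{proof}

\subsection{Generic structures}

The following lemma is proved in the Appendix.

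\begin{lem}\label{gauge}
The conically singular instantons for all structures in $\mathcal P$ are represented by the points of a second countable space $\mathcal Z$ with the following property. Fix $Z=(\psi,A)\in\mathcal Z$ and $\lambda\in(-2,-1)$. Each $Z'=(\psi',A')$ near $Z$ determines $v'$ and $a'$ such that $(\mathrm{id}+X_{v'})^*A'$ is isomorphic to $A+a'$, and
\begin{enumerate}
\item[(a)] $\|\psi'-\psi\|_{C^1}+\|v'\|_{C^1}+\sup\,(r|a'|+r^2|\nabla a'|)\to0$ as $Z'\to Z$;
\item[(b)] $a'$ lies in a fixed linear subspace $\Sigma\subset W^1_\lambda$. If $a\in\Sigma$ and $a=b+d_Au$ with $u\in W^2_{\lambda+1}$, then
\[\|a\|_\lambda+\|d_Aa\|_{\lambda-1}\le C\big(\|b\|_{W^1_\lambda}+|p_1(u)|\big),\]
where $p_1$ is a fixed bounded linear map of finite rank.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem B]
Fix $m\ge0$, and let $Z=(\psi,A)$ have a cone that is not of Fubini--Study type. Take a regular $\lambda$, and let $p_0$ be the orthogonal projection to $\ker L_\lambda$. By Lemma \ref{lap}, each $a\in W^1_\lambda$ splits as $b+d_Au$ with $d_A^*b=0$, where $b$ and $u$ are bounded linear functions of $a$. Put
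\[p(Z')=\big(p_0(v',0,b(a')),\ p_1(u(a'))\big)\in\R^d.\]
This is bounded near $Z$. By Proposition \ref{infinite}, there is a space $\mathcal Y$ of exact $4$-forms, of finite dimension greater than $d+m$, that injects into $\coker L_\lambda$. By Proposition \ref{semi}, for $y\in\mathcal Y$,
\begin{equation}\label{coerc}
|y|+\|(v,0,b)\|\le C\|L_\lambda(v,0,b)+(0,\star(F_A\wedge y))\|_{\lambda-1}+C|p_0(v,0,b)|.
\end{equation}

Take $Z_1,Z_2$ in a small neighbourhood $\mathcal N$ of $Z$. Put $v=v_1-v_2$, $a=a_1-a_2=b+d_Au$ and $\Psi_i=(\mathrm{id}+X_{v_i})^*\psi_i$. Subtracting the two instanton equations gives
\[\big(d_Aa+\tfrac12[(a_1+a_2)\wedge a]\big)\wedge\Psi_1+F_{A+a_2}\wedge(\Psi_1-\Psi_2)=0.\]
Let $o(1)$ denote a constant that tends to zero as $\mathcal N$ shrinks. Pointwise,
\[|\Psi_1-\Psi_2-(\psi_1-\psi_2)-\mathcal L_{X_v}\psi|\le o(1)\big(\|\psi_1-\psi_2\|_{C^1}+|X_v|+|\nabla X_v|\big).\]
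Together with Lemma \ref{gauge}, \eqref{ext} and \eqref{inv}, this gives
\begin{multline*}
\|L_\lambda(v,0,b)+(0,\star(F_A\wedge(\psi_1-\psi_2)))\|_{\lambda-1}\\
\le o(1)\big(\|(v,0,b)\|+|p_1(u)|+\|\psi_1-\psi_2\|_{C^1}\big).
\end{multline*}
Insert this in \eqref{coerc} and absorb the small terms. For all $y\in\mathcal Y$ we obtain
\begin{equation}\label{lip}
|y|\le C\big(|p(Z_1)-p(Z_2)|+\|\psi_1-\psi_2-y\|_{C^1}\big).
\end{equation}

Let $\mathcal C\subset\mathcal P$ be the closure of the set of structures occurring in $\mathcal N$. Let $(\psi_t)$ be a smooth $m$-parameter family. Whenever $\psi_t+y\in\mathcal C$, approximate it by points of $\mathcal N$ and choose a subsequential limit $p$ of their $p$-values. By \eqref{lip}, any two such triples satisfy
\[|y_1-y_2|\le C(|p_1-p_2|+|t_1-t_2|),\]
where $p_1,p_2$ now denote the two limits. So these $y$ lie in a Lipschitz image of a subset of $\R^{d+m}$, which is null in $\mathcal Y$. The families avoiding $\mathcal C$ are therefore dense, and they form an open set. Countably many neighbourhoods $\mathcal N$ cover all points $Z$ of the kind considered. Baire's theorem completes the proof.
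\end{proof}

\section{Proof of Theorem A.2 and Theorem C}\label{sFS}

In this section $B$ is the Fubini--Study cone and $\lambda=-1/4$. The following lemma, proved in the Appendix, fixes the gauge.

\begin{lem}\label{decay}
After a gauge transformation, $A-B\in W^j_\lambda$ near $\gamma$ for all $j$.
\end{lem}

\subsection{Moving the circle}

Let $\mathcal R$ be the space of $L^2$ functions $h$ on the tube with $\nabla h\in W^{10}_\lambda$. By \eqref{sob}, $|\nabla^ih|\le Cr^{1/4-i}$ for $1\le i\le7$, so $h$ is continuous up to the core. The Leibniz and chain rules show that $\mathcal R$ is a Banach algebra on which smooth functions act smoothly. They also show that $\mathcal R$ multiplies $W^j_\mu$ into itself for $j\le10$, and that $W^{10}_\lambda\cdot W^{10}_\lambda\subset W^9_{\lambda-1}$. By Hardy's inequality, an element of $\mathcal R$ vanishing on the core lies in $W^{11}_{\lambda+1}$. By \eqref{ext}, $\Ex$ maps $H^{3/4}$ to $\mathcal R$.

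Moving the circle tilts its normal spaces, and the cone has to be rotated with them. For $w\in\C^3$ let $\Theta(w)$ be the element of $\mathfrak g_2\cap\mathfrak{su}(3)^\perp$ with $\Theta(w)\partial_s=w$. For a $4$-form $\psi'$ on $\R^7$ near $\psi_0$ and a vector $t$ near $\partial_s$, define
\[U(\psi',t)=\exp(S)\exp(\Theta(w)).\]
Here the small elements $S\in\mathfrak g_2^\perp\subset\mathfrak{gl}_7$ and $w\in\C^3$ are determined by requiring that $U^*\psi'=\psi_0$ and that $U\partial_s$ be parallel to $t$. The map $U$ is smooth and $SU(3)$-equivariant.

For a $G_2$-structure $\psi'$ near $\psi$ and a small $v\in H^{7/4}$, put
\[U(s)=U\big(\psi'_{(s,v(s))},\,\partial_s+\dot v(s)\big),\qquad f_{\psi',v}=\mathrm{id}+\chi\big(\Ex v+\Ex(U-1)z\big).\]
Since $H^{3/4}$ is an algebra, $U\in H^{3/4}$. By \eqref{ext}, $f=f_{\psi',v}$ and $df$ have entries in $\mathcal R$. So $f$ is a $C^1$ diffeomorphism of $M$, smooth off $\gamma$. On the core, $df|_{\C^3}=U$ and $df(\partial_s)$ is parallel to $U\partial_s$. Hence, on the core,
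\[f^*\psi'=\tfrac12\omega^2+h(s)\operatorname{Im}\Omega\wedge ds\]
for some $h\in H^{3/4}$. Both terms have zero wedge product with $F_B$. Subtracting $\frac12\omega^2+(\Ex h)\operatorname{Im}\Omega\wedge ds$ therefore gives
\begin{equation}\label{cancel}
F_B\wedge f^*\psi'\in W^9_{\lambda-1}.
\end{equation}
This depends smoothly on $v$ and on smooth parameters in $\psi'$. It and its $v$-derivatives are continuous in $\psi'$.

The operator of Theorem A.2 is $L(v,\xi)=L(\hat X_v,\xi)$, where
\[\hat X_v=\frac d{dt}\Big|_{t=0}f_{\psi,tv}=X^0_v+\chi\Ex(\mathsf mv)z,\qquad X^0_v=\chi\big(\Ex v+\Theta(\Ex\dot v)z\big).\]
Here $\mathsf m(s)$ is a smooth family of linear maps, which vanishes in the flat model. By \eqref{cancel}, $L$ is bounded.

On $\mathcal D$ the derivative of $X^0_v$ is $\chi\Theta(\Ex\dot v)$, which is orthogonal to $F_B$. As $B$ is Yang--Mills, it follows that $d_B^*\iota_{X^0_v}F_B=0$. Thus \eqref{inv} gives
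\begin{equation}\label{exact}
\Aux_0X^0_v=-\uL_0(0,\iota_{X^0_v}F_B).
\end{equation}

\subsection{The index}

\begin{proof}[Proof of Theorem A.2]
By interior estimates it suffices to work with $W^1_\lambda\to L^2_{\lambda-1}$.

\textbf{Step 1.} The map $v\mapsto\Aux\hat X_v-\Aux_0X^0_v$ is compact. The term containing $F_A-F_B$ is a norm limit of compact maps, since $F_A-F_B$ can be approximated by forms supported off $\gamma$, where $\Ex$ is smoothing. The form $\mathcal L_{\hat X_v}\psi-\mathcal L_{X^0_v}\psi_0$ has $\mathcal R$-norm at most $C\|v\|_{H^1}$, and on the core it is a multiple of $\operatorname{Im}\Omega\wedge ds$. So its wedge product with $F_B$ is bounded in $L^2_{\lambda-1}$ by $C\|v\|_{H^1}$. The same bound holds for the term containing $\star-\star_0=O(r)$. Finally, $H^{7/4}\subset H^1$ is compact. Changing $\chi$ is also a compact perturbation.

\textbf{Step 2.} Cut off $(\phi,A)$ to a pair $(\phi_1,A_1)$ equal to $(\phi_0,B)$ on a thin tube, with $\phi_1$ uniformly close to $\phi$. Take $\chi$ supported in this tube. Let $\uL_1$ be the formally self-adjoint part of the operator of $(\phi_1,A_1)$. Put
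\[\uL_t=(1-t)\uL+t\uL_1,\qquad L_t(v,\xi)=\uL_t\xi+\Aux_0X^0_v,\]
where in this proof $t\in[0,1]$ is a homotopy parameter. Each $\uL_t$ is elliptic and asymptotic to the model operator. Lemma \ref{model} and a partition of unity give
\[\|\xi\|_{W^1_\lambda}\le C\big(\|L_t(v,\xi)\|_{\lambda-1}+\|v\|_{H^{7/4}}+\|\xi\|_{\lambda-1}\big).\]
Lemma \ref{pair}, applied to $(X_v^0,\chi_\delta\xi)$, gives
\[\|v\|_{H^{7/4}}\le C\|L_t(v,\xi)\|_{\lambda-1}+o_\delta(1)\|\xi\|_{W^1_\lambda}+C_\delta\big(\|v\|_{L^2}+\|\xi\|_{\lambda-1}\big).\]
Taking $\delta$ small shows that every $L_t$ has finite-dimensional kernel and closed range. So the index is constant, and it remains to compute it at $t=1$.

\textbf{Step 3.} Let $\mathcal K$ be the space of solutions of $\uL_1b=0$ on $M\setminus\gamma$ whose expansion in the thin tube contains only regular solutions \eqref{bessel}. We show that the kernel and the cokernel of $L_1$ are both isomorphic to $\mathcal K$.

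By Fact \ref{spec}, $V_{-2}=\alpha(\C^3)$ and all larger roots exceed $\lambda$. The function $I_n(r)/r^n$ is increasing, and the coefficients with $\nu=-2$ decay exponentially in $k$. Hence each $b\in\mathcal K$ satisfies
\begin{equation}\label{lead}
b=-r^{-2}\alpha(v(s))+O(r^{-1})\quad\text{in }L^2(S^1\times S^5)
\end{equation}
for a smooth $v$.

By \eqref{exact}, $L_1(v,\xi)=\uL_1(\xi-\iota_{X^0_v}F_B)$. The map $(v,\xi)\mapsto\xi-\iota_{X^0_v}F_B$ is injective because $\alpha$ is. Its image lies in $L^2_{-5/2}$, which contains no singular solution. So it sends $\ker L_1$ into $\mathcal K$. Conversely, for $b$ as in \eqref{lead}, the section $\xi=b+\iota_{X^0_v}F_B$ lies in $W^1_{-3/2}$ and has $\uL_1\xi\in L^2_{\lambda-1}$. Lemma \ref{model}, applied after localization, gives $\xi\in W^1_\lambda$. Thus $\ker L_1\cong\mathcal K$.

The cokernel consists of the solutions $b\in L^2_{-5-\lambda}$ of $\uL_1b=0$ that annihilate all $\Aux_0X^0_v$. The weight excludes exactly the singular solutions with $\nu>-2$. In Green's formula the regular solutions give no boundary term. The singular ones with $\nu=-2$ pair non-degenerately with $v$, by \eqref{green} and the same computation at frequency zero. So the cokernel is $\mathcal K$ as well.
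\end{proof}

If a torus preserves all the data, the proof applies to each isotypic component. In that case
\begin{equation}\label{equiv}
\ker L\cong\coker L\quad\text{as representations of the torus.}
\end{equation}

\subsection{The nonlinear problem}

In Theorem C, a $\psi'$-instanton is \emph{near} $A$ if it is $(f_{\psi',v})_*(A+a)$ with $(v,a)$ small in $H^{7/4}\oplus W^{10}_\lambda$. The gauge transformations are the maps $\exp u$ with $u$ small in $W^{11}_{\lambda+1}$.

\begin{proof}[Proof of Theorem C]
Let $A_*=A-\chi_\delta(A-B)$ with $\delta$ small. By Lemma \ref{lap} and the implicit function theorem, every connection near $A$ has a unique nearby representative $A_*+a$ with $d_{A_*}^*a=0$. Put $A$ itself in this gauge, and define
\[\Phi(\psi',v,\sigma,a)=\Big(d_{A_*}^*a,\ d_{A_*+a}\sigma+\star\big(F_{A_*+a}\wedge f_{\psi',v}^*\psi'\big)\Big).\]
The Hodge star and the adjoint are those of the fixed structure $\phi$. By \eqref{cancel}, $\Phi$ maps into $W^9_{\lambda-1}$ and is smooth in $(v,\sigma,a)$.

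Its derivative at $A$ has the same second component as $L$. That component kills the forms $d_Au$, and on these forms both first components are isomorphisms. So the two operators have isomorphic kernels and cokernels. Lyapunov--Schmidt reduction gives $\kappa$.

Consider a zero of $\Phi$. The form $F_{A_*+a}\wedge f^*\psi'$ is covariantly closed, so $\Delta_{A_*+a}\sigma=0$. This operator is close to the invertible operator of Lemma \ref{lap}, so $\sigma=0$. Hence $f_*(A_*+a)$ is a $\psi'$-instanton.

To show that $v$ is smooth we use Angenent's parameter trick \cite{An}. Let $\tau_t$ be a flow that translates $s$ on a neighbourhood of $\operatorname{supp}\chi$, lifted to the bundle so as to preserve $B$. Pull back $\psi'$, the metric and $A_*$ by $\tau_t$. This gives a family of maps $\Phi_t$ that is smooth in $t$, since $A_*=B$ near $\gamma$. The continuous curve $\tau_t^*(v,0,a)$ consists of zeros of $\Phi_t$.

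The derivative of $\Phi$ at $(v,0,a)$ is Fredholm. Choose finitely many pairings with smooth test sections, on $\gamma$ or compactly supported off $\gamma$, that are jointly injective on its kernel. By the implicit function theorem, nearby zeros of $\Phi_t$ are given by a smooth function of $t$ and these pairings. Along our curve the pairings are smooth in $t$. Hence $t\mapsto v(\cdot+t)$ is smooth into $H^{7/4}$, and $v\in C^\infty$.

Now $\Upsilon(s,z)=(s,v(s))+U(s)z$ is a chart for $\psi'$, after reparametrization by arc length. The map $\Upsilon^{-1}f$ lifts to a smooth map of the blow-up that fixes the boundary. So it changes $B$, up to gauge, by a term with $|\nabla^j\cdot|=O(r^{-j})$. By \eqref{sob} and rescaled Schauder estimates, $|\nabla^ja|=O(r^{-3/4-j})$ for all $j$. Thus Definition \ref{def} holds.
\end{proof}

\section{Proof of Theorem D}\label{sS7}

Give $\R^8=\C_w\times\C^3_z$ its standard $Spin(7)$-structure. It induces the round coclosed $G_2$-structure on $S^7$. The pullback of the Fubini--Study connection under $(w,z)\mapsto[z]$ is Hermitian Yang--Mills on $\C^4\setminus\{z=0\}$. It therefore restricts to a $G_2$-instanton $A$ on $S^7$, singular along the circle $z=0$. The map
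\[(s,z)\mapsto\big(\sqrt{1-r^2}\,e^{is},\ e^{-is}z_1,\ z_2,\ z_3\big)\]
is a chart. Lifting the rotation of $z_1$ by homogeneity, we have $A=B+O(1)\,ds$ in this chart, with the extra term independent of $r$.

The diagonal torus $\mathbb T\subset SU(4)$ is a maximal torus of $Spin(7)$. In the chart it acts by translations of $s$ and elements of $SU(3)$. So all constructions of Section \ref{sFS} can be made $\mathbb T$-equivariant.

\begin{lem}\label{kernel}
The space $\ker L$ embeds equivariantly in $\operatorname{Hom}_\R(\C,\C^3)$.
\end{lem}

\begin{proof}
Let $(v,\sigma,a)\in\ker L$. As in the proof of Theorem C, $\sigma=0$. Since $d_A^*\iota_{\hat X_v}F_A=O(r^{-2})$, Lemma \ref{lap} provides a unique $u\in W^2_{-1/2}$ such that
\[b=a-\iota_{\hat X_v}F_A-d_Au\]
is coclosed. By \eqref{inv}, $d_Ab\wedge\psi=0$. The map $(v,a)\mapsto b$ is injective. Indeed, $b=0$ forces $v=0$, by the leading singularity. Then $a=d_Au$ is coclosed, and so it vanishes.

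Pull $b$ back to $\R^8$. Its components are homogeneous of degree $-1$. It is coclosed and solves the linearized $Spin(7)$-instanton equation, so it solves the Jacobi equation
\[(-\partial_{w_1}^2-\partial_{w_2}^2+D^2)b=0.\]
Here $w=w_1+iw_2$, and the two $dw$-components take the place of $\sigma$ and $a(\partial_s)$.

Expand $b$ in terms $|w|^{|m|}e^{im\arg w}r^{n-2}q\,e$, where $e\in V_\nu$ and $n=|\nu+2|$. The function $q(|w|,r)$ is homogeneous of degree $1-|m|-n$. On the arc $(|w|,r)=(\cos\vartheta,\sin\vartheta)$, formula \eqref{square} gives
\[-(\varpi q')'=(1-|m|-n)(3+|m|+n)\,\varpi q,\qquad\varpi=\cos^{2|m|+1}\vartheta\,\sin^{2n+1}\vartheta.\]
The solution $q$ is regular at $w=0$, because $b$ is smooth there. It is regular at $r=0$, because $b\in O(r^{-2})+L^2_{-3/2}$ excludes both $r^{-2}\log r$ and $r^{-2-n}$ with $n>0$.

Integration by parts shows that $q=0$ if $|m|+n>1$, and that $q$ is constant if $|m|+n=1$. By Fact \ref{spec}, the only other case is $m=n=0$. There $q$ is an eigenfunction on $S^3\subset\C^2$ with eigenvalue $3$, invariant under rotation of both coordinates. Such eigenfunctions are linear, so $q=0$. We conclude that
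\[b=r^{-2}\alpha(\Gamma w)+r^{-1}e',\qquad\Gamma\in\operatorname{Hom}_\R(\C,\C^3),\quad e'\in V_{-3}.\]
If $\Gamma=0$, the first order equation reduces to $D(r^{-1}e')=0$. Then $e'\in V_{-1}=0$. So $(v,a)\mapsto\Gamma$ is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $t_0,\dots,t_3$ be the weights of $\mathbb T$ on $\C^4$. The weights of $\operatorname{Hom}_\R(\C,\C^3)$ are $\pm t_j\pm t_0$ for $j=1,2,3$. They are distinct roots of $\mathfrak{spin}(7)=\mathfrak{su}(4)\oplus\R^6$. By Lemma \ref{kernel} and \eqref{equiv}, the bundle
\[Spin(7)\times_{\mathbb T}\coker L\]
is therefore a summand of the tangent bundle of $Spin(7)/\mathbb T$.

If $\psi'$ is close to the round structure, then $g^*\psi'\in\mathcal U$ for all $g\in Spin(7)$. The equivariant map $g\mapsto\kappa(g^*\psi',0)$ is a continuous section of this bundle. The flag manifold has Euler characteristic $48$, so the section vanishes at some $g$. Theorem C gives a conically singular $SO(3)$-instanton for $g^*\psi'$, and hence one for $\psi'$.

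The complement of its singular circle is homotopy equivalent to $S^5$, so it lifts to $SU(2)$. Extending the structure group along the given homomorphism $SU(2)\to G$ completes the proof.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{gauge}}

Up to diffeomorphism of $M$, there are countably many choices of a link with tubular coordinates and a bundle over its blow-up. For each choice, a point of $\mathcal Z$ consists of the following data:
\begin{itemize}
\item $\psi\in\mathcal P$, and a diffeomorphism $h$ of $M$ that takes these coordinates to charts, up to rescaling $s$;
\item $A^0$, and a connection $h^*A$ that equals $A^0+a$ in the tubes;
\item a number $\epsilon\in\{1/2,1/3,\dots\}$ smaller than the rate of decay of $a$.
\end{itemize}
Use the $C^\infty$ topology on $\psi,h,A^0$, the $C^\infty_{\rm loc}$ topology on $h^*A$, and the seminorms $\sup r^{1-\epsilon+j}|\nabla^ja|$. In these seminorms $a$ is a limit of forms vanishing near $\gamma$. Hence $\mathcal Z$ is separable and metrizable.

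Fix $Z$, and assume $h=\mathrm{id}$ by changing the reference link. As $Z'\to Z$, the link $h'(\gamma)$ is the graph of a field $v'\to0$ in $C^\infty$. The map $h'^{-1}\circ(\mathrm{id}+X_{v'})$ lifts to a diffeomorphism of $\hat M$. This lift preserves the fibration of the boundary over $\gamma$ and tends smoothly to the identity. Lift it to the bundle by parallel transport. The difference $a'$ of the connections is then the sum of a form tending to zero in $C^\infty(\hat M)$ and a form tending to zero in the weighted seminorms. Thus for all $j$,
\begin{equation}\label{small}
\sup r^{1+j}|\nabla^ja'|\to0,\qquad\sup r^{1-\epsilon+j}|\nabla^j(a'(\partial_r))|\to0.
\end{equation}

Let $M_0$ be the complement of a tube $r<R$. Give it a metric that is Euclidean near the boundary. Let $\Sigma$ consist of the $a\in W^1_\lambda$ that are $d_A$-coclosed on $M_0$ in this metric and have $a(\partial_r)=0$ for $r\le R$.

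The usual slice theorem with Neumann boundary condition gives a small gauge transformation $g$ on $M_0$ that achieves these conditions there. Continue $g$ inwards by the ordinary differential equation $a'(\partial_r)=0$. Its coefficients and their angular derivatives are $O(r^{-1+\epsilon})$, hence integrable, and each $s$-derivative costs one power of $r$. So \eqref{small} and Gronwall's inequality give $\sup r^j|\nabla^j(g-1)|\to0$ for $j\le2$. The new $a'$ is continuous and piecewise smooth. It lies in $\Sigma$ and satisfies (a).

For (b), let $p_1(u)$ be the projection of $u|_{M_0}$ to the parallel sections over $M_0$, and put $N=\|b\|_{W^1_\lambda}+|p_1(u)|$. On $M_0$, the section $u$ solves a Neumann problem with data given by $b$. Hence $\|u\|_{H^2(M_0)}\le CN$, which bounds $u$ and $a$ in $L^2$ on $r=R$.

In the tube $\nabla_ru=-b(\partial_r)$, so \eqref{hardy} gives $\|u\|_{\lambda+1}\le CN$. Therefore $d_Aa=d_Ab+[F_A,u]$ is bounded by $CN$ in $L^2_{\lambda-1}$. Finally, $\nabla_r(a(Y))=d_Aa(\partial_r,Y)$ if $Y$ is $\partial_s$ or a vector field on $S^5$. Apply \eqref{hardy} with $\mu=\lambda$ and $\mu=\lambda+1$ respectively. This gives $\|a\|_\lambda\le CN$. \qed

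\subsection{Proof of Lemma \ref{decay}}

The Fubini--Study cone has trivial stabilizer in the $SO(3)$ gauge group. So the isomorphisms $B_s\cong B$ are unique and depend smoothly on $s$. We may thus assume that $a=A-B$ has the decay of Definition \ref{def}, with $\epsilon<1/4$. In particular $a\in W^\infty_{-1}$.

Suppose that $a\in W^\infty_\mu$ with $-1\le\mu<\lambda$, and put $\mu'=\min(\mu+\epsilon,\lambda)$. On $S^1\times\C^3$, use \eqref{theta} to solve $\Delta_Bu=\chi d_B^*a$ with $u\in W^\infty_{\mu+1}$. Given a point $(s_0,z_0)$ with $|z_0|=r_0$, apply \eqref{theta} also with
\[\theta=r^{-2}\big(r_0^2+r^2+\operatorname{dist}(s,s_0)^2\big)^{-3/8}.\]
This is allowed because $11/4<2\sqrt2$. The right-hand side of \eqref{theta} is $O(r_0^{\epsilon-1/4})$. Interior estimates around $(s_0,z_0)$ then give $|\nabla^ju|=O(r^{\epsilon-j})$ for all $j$.

Put $b=a-d_Bu$. The instanton equation says
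\[d_Ba\wedge\psi_0=-(F_B+d_Ba)\wedge(\psi-\psi_0)-\tfrac12[a\wedge a]\wedge\psi.\]
Since $\psi-\psi_0=O(r)$, it follows that $\uL_0(0,b)\in W^\infty_{\mu'-1}$ near $\gamma$. Lemma \ref{model}, applied after localization, gives $b\in W^\infty_{\mu'}$.

The gauge transformation $\exp(-\chi u)$ replaces $a$ near $\gamma$ by $b+O\big(|u|(|a|+|\nabla u|)\big)$. This lies in $W^\infty_{\mu'}$ and keeps the original pointwise decay. After finitely many steps we reach $\mu=\lambda$. \qed

\end{document}
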